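\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\vp}{\varphi}
\newcommand{\ra}{\rightarrow}
\newcommand{\stm}[2]{\par\bigskip\noindent{\bf #1} {\it #2}\par\bigskip}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\fin}{\hfill$\Box$\par\bigskip}
\numberwithin{equation}{section}
\begin{document}
\begin{center}
{\Large\bf Lange's Vector Bundle on ${\bf P_1\times P_3}$\\[1ex]
and Divisors on an Elliptic Curve}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.5cm}

\noindent
{\bf Introduction:} The Serre construction turns an abelian surface in
$\Pe_4$ into the Horrocks--Mumford bundle. Hulek [Hu] and Lange [L1]
studied abelian surfaces in $P=\Pe_1\times\Pe_3$, and in [L2] Lange
described the rank--2 bundle which they define on $P$. This note gives a
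short proof of the existence of that bundle and of its geometric
properties. No result of these three papers is assumed.

We work over the complex numbers. Write $h_1$ and $h_3$ for the classes
of $\co_P(1,0)$ and $\co_P(0,1)$. An index $t$ means restriction to
$\{t\}\times\Pe_3$. As in [L2], the lines in the spaces
$\{t\}\times\Pe_3$ are called {\it horizontal} and the fibres of
$P\ra\Pe_3$ {\it vertical}. The result, which in [L2] is spread over
several propositions, is the following.

\bigskip\noindent
{\bf Theorem.} {\it The members of a two--dimensional family of abelian
surfaces can be embedded in $P$. Every abelian surface $X\subset P$ is
the zero scheme of a section of a rank--$2$ bundle $\ce$ with
$c_1=2h_1+4h_3$ and $c_2=8h_1h_3+6h_3^2$, and the following hold.
\begin{itemize}
\item[\rm(a)] $\ce$ is stable with respect to every ample line bundle.
\item[\rm(b)] The translations of $X$ which extend to $P$ form a group
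$G\simeq(\Z/2\Z)^2$, whose action lifts to $\ce$.
\item[\rm(c)] $h^0(\ce(2,-2))=1$, and the zero scheme of a nonzero
section is a double structure $Y$ on a surface $Z\simeq\Pe_1\times\Pe_1$
which projects isomorphically onto a quadric in $\Pe_3$.
\item[\rm(d)] All $\ce_t$ are strictly semistable. Each curve $X_t$ lies
on a unique quadric, and these quadrics sweep out a hypersurface $Q$ of
bidegree $(4,2)$.
\item[\rm(e)] On a general horizontal line $\ce$ has type $(2,2)$. A
horizontal line jumps if and only if it meets $Z$.
\item[\rm(f)] On a general vertical line $\ce$ has type $(1,1)$. The
vertical jumping lines are parametrized by the four faces of a
tetrahedron in $\Pe_3$, and the general one has type $(2,0)$.
\end{itemize}}

The proof rests on one observation. The two factors of $P$ are complete
linear systems, of degrees 2 and 4, on the same elliptic curve, so that a
point of $P$ is a pair of divisors $(B,D)$. In these terms
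\begin{center}
\begin{tabular}{ll}
$Q$ is the locus where & $B$ and $D$ have a common point,\\
$Z$ is the locus where & $B\le D$,\\
the tetrahedron is where & $D$ is a sum of two equivalent\\
& effective divisors.
\end{tabular}
\end{center}
Thus the three loci are known before the bundle is constructed. In [L2]
they are determined by classifying embeddings of Hirzebruch surfaces,
comparing Hilbert polynomials, excluding $\Sigma_2$ by an argument of
Hulek, and applying the theorems of Ferrand, Barth and
Grothendieck--Riemann--Roch. None of these steps is needed here. The
existence of $X$ and the properties of its projection to $\Pe_3$, which
[L2] takes from [L1], come out of the same observation.

Several ingredients are not new. Lemma 1.1 is the numerical
classification of [Hu] and [L1], with the usual proof (compare [S],
Section 1). Abelian surfaces fibred in plane cubics were treated as
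anticanonical divisors in $\Pe_2$--bundles by Hulek and Ranestad [HR].
The octic model of a $(1,4)$--polarized abelian surface, its symmetries
and its tetrahedron were found by Birkenhake, Lange and van Straten
[BLS]. The section of $\ce(2,-2)$ is the one used in [L2].

Two details differ from [L2]: the range of polarizations in its Remark
3.3 and the order of jumping in its Proposition 6.2(b) have to be
corrected, see Remarks 5.3 and 4.3 below. The supplementary results of
[L2] on the equations of $Y_t$ and on $(a,b)$--normality play no role in
the Theorem and are not discussed.

In Section 1 the surfaces are constructed, together with $Q$ and $Z$.
Section 2 deals with $G$ and the tetrahedron. Part (c) is proved in
Section 3, parts (d) and (e) in Section 4, and parts (f), (a) and (b) in
Section 5. Section 6 mentions two questions.

\section{Abelian surfaces fibred in plane cubics}

We use the following standard facts (see [CAV]). An abelian surface
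contains no rational curve, and its elliptic curves are translates of
subgroups. A line bundle $L$ on it with $L^2>0$ is ample if it is
effective or meets an ample class positively. Let $K(L)$ be the group of
translations preserving $L$. If $L$ is ample, then $h^0(L)=L^2/2$,
$h^1(L)=0$, $K(L)$ has order $h^0(L)^2$, and $(-1)^*L\simeq L$ for a
suitable choice of the origin. For a line bundle of degree $d>0$ on an
elliptic curve $F$, the corresponding group is the $d$--torsion subgroup
$F[d]$.

\stm{Lemma 1.1.}{Let $(\vp_1,\vp_3):X\ra P$ be an embedding of an abelian
surface. Then $[X]=8h_1h_3+6h_3^2$. One has $\vp_1=\pi\circ q$, where
$q:X\ra F$ is a surjection onto an elliptic curve with connected fibres
$E_p$ and $\pi:F\ra\Pe_1$ has degree $2$. The map $\vp_3$ is given by the
complete linear system of an ample line bundle $L$ with $L^2=8$ and
$L\cdot E_p=3$.}

\pf Put $L=\vp_3^*\co(1)$ and $[X]=\alpha h_1h_3+\beta h_3^2$. Then
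$\alpha=L^2$ is even and $\beta=L\cdot\vp_1^*\co(1)$. As the tangent
bundle of $X$ is trivial, the self--intersection formula gives
$[X]^2=c_2(P)\cdot[X]$, where $c_2(P)=8h_1h_3+6h_3^2$. This reads
$$(\alpha-4)(\beta-3)=12 .$$
If $\beta=0$, then $[X]=0$; so $\vp_1$ is not constant. By adjunction its
general fibre is a disjoint union of elliptic curves. All translates of
such a curve $E$ are contracted by $\vp_1$. Hence $\vp_1=\pi\circ q$ with
$q:X\ra F=X/E$. Now $\deg\pi\ge2$, and $L\cdot E\ge3$ because $\vp_3$
embeds $E$. Thus $\beta=\deg\pi\cdot(L\cdot E)\ge6$, which leaves
$(\alpha,\beta)=(8,6)$ or $(6,9)$. In particular $L$ is ample. Since
$\vp_3(X)$ contains two disjoint curves, it lies in no plane. So
$\alpha=2h^0(L)\ge8$, and all assertions follow. \fin

Conversely, let $X$ be an abelian surface, $q:X\ra F$ a surjection onto
an elliptic curve with connected fibres $E_p$, and $L$ an ample line
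bundle with $L^2=8$ and $L\cdot E_p=3$. Let $\pi:F\ra\Pe_1$ be any double
covering, and put $M=\pi^*\co(1)$. We identify $\Pe_1$ with $|M|$ by
$t\mapsto\pi^*t$.

\medskip
{\bf (1)} The bundle $L(-E_p)$ has square 2 and meets $L$ in degree 5.
So it is ample, and $H^0(L)\ra H^0(L|E_p)$ is onto. Hence $|L|$ defines a
morphism $\vp_3:X\ra\Pe_3$ which embeds each $E_p$ as a cubic in a plane
$\Pi_p$. The bundle $V=q_*L$ has rank 3, with $h^0(V)=4$ and $h^1(V)=0$.
Therefore $N=\det V$ has degree 4, and the dual of the evaluation
sequence of $V$ is
$$0\ra V^*\ra H^0(L)^*\otimes\co_F\ra N\ra0 .$$
As $h^0(V^*)=h^1(V)=0$, this identifies $H^0(L)^*$ with $H^0(N)$. In
other words,
$$\Pe_3=|N|\qquad\mbox{and}\qquad\Pi_p=\{D\in|N| : p\le D\}.$$

{\bf (2)} Let $T=\{(p,D):p\le D\}\subset F\times\Pe_3$. This is a
$\Pe_2$--bundle over $F$ and a divisor in $|N\boxtimes\co(1)|$. The map
$(q,\vp_3)$ embeds $X$ in $T$, since it does so on each fibre. The line
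bundle $\omega_T(X)$ is trivial on the planes, hence is a pullback from
$F$. It is also trivial on $X$, and $q_*\co_X=\co_F$. So it is trivial,
that is,
\begin{equation}\label{anti}
\co_T(X)=\big(N^{-1}\boxtimes\co(3)\big)\big|T .
\end{equation}

{\bf (3)} Each divisor $R$ of the pencil $|N\otimes M^{-1}|$ gives a
section
$$i_R:F\ra T,\qquad p\mapsto\big(p,\ \pi^*\pi(p)+R\big).$$
Its second component pulls $\co(1)$ back to $M$. By (\ref{anti}) the
equation of $X$ pulls back to a section $\gamma_R$ of
$M^3\otimes N^{-1}$, a line bundle of degree 2.

\stm{Proposition 1.2.}{The map $\vp=(\pi\circ q,\vp_3):X\ra P$ is an
embedding if and only if $N\not\simeq M^2$ and $X$ contains none of the
curves $i_R(F)$.}

\pf The map $\vp$ is the restriction of the double covering
$\pi\times{\rm id}:F\times\Pe_3\ra P$. A finite morphism is an embedding
exactly when its fibres have length $\le1$. So $\vp$ fails to be one if
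and only if $X$ contains a whole scheme--theoretic fibre
$\pi^*t\times\{D\}$. Such a fibre lies in $T$ only if $D=\pi^*t+R$ for
some $R$, and then it equals $i_R(\pi^*t)$. Hence failure means that some
$\gamma_R$ vanishes on a member of $|M|$. This happens if and only if
$\gamma_R=0$ or $M^3\otimes N^{-1}\simeq M$. \fin

\stm{Proposition 1.3.}{If a smooth curve $C$ of genus $2$ is a triple
covering of an elliptic curve $F$, then its Jacobian embeds in $P$. These
Jacobians form a two--dimensional family.}

\pf Embed $C$ in its Jacobian $X$ and extend the covering to $q:X\ra F$.
The fibres of $q$ are connected, for otherwise $C$ would map with degree
1 to an elliptic curve. Let $E$ be one of them. From $C^2=2$ and
$C\cdot E=3$ we see that $L=\co_X(C+E)$ has $L^2=8$ and $L\cdot E=3$.
Choose $M$ with $M^2\not\simeq N$. If $X$ contained a curve $F'=i_R(F)$,
then $L\cdot F'=2$ and $E\cdot F'=1$, so $C\cdot F'=1$. Then
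$C\ra X/F'$ would have degree 1, which is absurd. So Proposition 1.2
applies.

The commutator of two different transpositions in $S_3$ is a product of
two transpositions. By Riemann's existence theorem such a covering
therefore exists for every $F$ and every pair of branch points. Up to
translation these data have two moduli. By Torelli's theorem each
Jacobian arises from at most countably many of them. \fin

From now on $X\subset P$ is an arbitrary abelian surface. By Lemma 1.1
the constructions (1)--(3) apply to it, and $N\not\simeq M^2$ by
Proposition 1.2.

\medskip
{\bf (4)} Define
$$Z=\{(t,D):\pi^*t\le D\}\simeq|M|\times|N\otimes M^{-1}| .$$
The projection $Z\ra\Pe_3$ is addition of divisors. By the base point
free pencil trick the multiplication
$H^0(M)\otimes H^0(N\otimes M^{-1})\ra H^0(N)$ has kernel
$H^0(N\otimes M^{-2})=0$. So $Z\ra\Pe_3$ is the Segre embedding, the
$Z_t$ are the lines of one ruling, and $[Z]=2h_1h_3+h_3^2$.

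\medskip
{\bf (5)} Let $Q\subset P$ be the image of $T$ under
$\pi\times{\rm id}$. The map $T\ra Q$ is finite and injective outside
$Z$, while a general point of $Z$ has two preimages. Hence $Q$ is an
irreducible hypersurface which is singular along $Z$. It meets
$\Pe_1\times\{D\}$ in $\pi_*D$, and $Q_t=\Pi_p+\Pi_{p'}$ for
$\pi^*t=p+p'$. So its bidegree is $(4,2)$.

\stm{Lemma 1.4.}{{\rm(i)} Every line $Z_t$ meets $X$ in a scheme of
length $6$.\\
{\rm(ii)} $\vp_3$ maps $X$ birationally onto an octic surface $S$.}

\pf (i) Viewed in $T$, this scheme is $X\cap(\pi^*t\times Z_t)$. Here
$\pi^*t\times Z_t\subset T$ is a family of lines over a scheme of length
2, and $X$ is a relative cubic containing no line.

(ii) The degree of $S=\vp_3(X)$ divides $L^2=8$. If it were at most 4,
then $S$ would contain all $Z_t$ by (i), and so would be the smooth
quadric of (4). But a smooth quadric contains no plane cubic. \fin

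\section{Symmetries of $X$ and the tetrahedron}

Choose the origins so that $L$ is symmetric and $q$ is a homomorphism.

\stm{Lemma 2.1.}{Every automorphism $\bar g:p\mapsto\pm p+c$ of $F$
preserving $N$ lifts to a unique automorphism $g:x\mapsto\pm x+k$ of $X$
preserving $L$, and $\vp_3(gx)=\bar g(\vp_3(x))$ in $|N|$. Moreover $q$
maps $G$ isomorphically onto $F[2]$.}

\pf Suppose that $g$ preserves $L$ and covers an automorphism $\bar g$ of
$F$. Then $\bar g$ preserves $V$ and $N$, and $g$ induces a projectivity
of $\Pe_3$ taking $\Pi_p$ to $\Pi_{\bar gp}$. A reduced divisor $D$ is
the intersection of the $\Pi_p$ with $p\le D$, so this projectivity is
$D\mapsto\bar g(D)$.

In particular $N$ is symmetric, and $q$ maps $K(L)$ to $K(N)$. Both
groups have order 16, and the kernel lies in $K(L|E_0)=E_0[3]$. Hence
$K(L)\simeq K(N)$, which gives the lifts. Finally $\vp_1$ and $\vp_3$ are
given by complete linear systems, so
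$G=K(L)\cap K(q^*M)\simeq K(N)\cap K(M)=F[2]$. \fin

Let $\eta_1,\ldots,\eta_4$ be the square roots of $N$. They define four
planes
$$H_i=\{B+B':B,B'\in|\eta_i|\}\subset|N| .$$
The involution $j_i$ of $F$ belonging to the pencil $|\eta_i|$ preserves
$N$ and fixes every point of $H_i$. The products $j_ij_k$ are the
translations by the elements of $F[2]$.

\stm{Lemma 2.2.}{{\rm(i)} The planes $H_i$ are the faces of a
tetrahedron.\\
{\rm(ii)} All but finitely many points of
$\Delta=\vp_3^*(H_1+\cdots+H_4)$ have the same image in $\Pe_3$ as some
other point of $X$.\\
{\rm(iii)} The divisor $\Delta$ is reduced.}

\pf (i) A point $D$ common to the four planes is invariant under $F[2]$.
So it is a reduced divisor, the orbit of a point $p$. Then $4p\in|N|$,
hence $2p\in|\eta_i|$ for some $i$. Now $p\le D$ and $D\in H_i$ force
$2p\le D$, a contradiction.

(ii) Let $\iota_i$ be the lift of $j_i$ given by Lemma 2.1. It has only
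16 fixed points, and $\vp_3(\iota_ix)=\vp_3(x)$ for all $x$ in
$\Delta_i=\vp_3^*H_i$.

(iii) The group $F[2]$ preserves $\eta_i$, so $G$ preserves $\Delta_i$.
Hence $\Delta_i$ is the pullback, under the \'etale map $X\ra X/G$, of an
ample effective divisor $\Theta$ with $\Theta^2=2$. If
$\Theta=2\Theta_1+\Theta_2$ with $\Theta_1>0$ and $\Theta_2\ge0$, then
intersecting with $\Theta$ gives $\Theta_2=0$, and $2=4\Theta_1^2$ is
absurd. So each $\Delta_i$ is reduced.

Suppose that $\Gamma$ is a common component of $\Delta_i$ and $\Delta_k$
with $i\ne k$. It lies in $\Pe_1\times(H_i\cap H_k)$ and is not a line,
so it maps onto $\Pe_1$. The nonzero translation $\iota_i\iota_k\in G$
acts on both factors of $P$. It fixes some $t\in\Pe_1$ and every point of
$H_i\cap H_k$. So it fixes the points of $\Gamma$ over $t$, which is
impossible for a translation. \fin

\section{The bundle $\ce$ and the double structure}

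Recall the Serre construction ([H], Theorem 1.1 and Remark 1.1.1; see
also [A]). Let $X$ be a smooth connected subvariety of codimension 2 in a
smooth projective variety. Suppose that the determinant of its normal
bundle extends to a line bundle $\mathcal L$ with
$h^1(\mathcal L^{-1})=h^2(\mathcal L^{-1})=0$. Then $X$ is the zero
scheme of a section $s$ of a rank--2 bundle $\ce$ with determinant
$\mathcal L$, and the pair $(\ce,s)$ is unique up to isomorphism.

In our case $\mathcal L=\omega_P^{-1}=\co_P(2,4)$ satisfies the
hypotheses. We obtain
\begin{equation}\label{s}
0\ra\co_P\stackrel{s}{\longrightarrow}\ce
\stackrel{s\wedge}{\longrightarrow}I_X(2,4)\ra0 ,
\end{equation}
and $c_2(\ce)=[X]$ is given by Lemma 1.1. Splitting types will be read
off from the following remark, which holds because
$H^1(\co_{\Pe_1}(2k-d))=0$.
\begin{itemize}
\item[$(*)$] If a rank--2 bundle of degree $d$ on $\Pe_1$ has a section
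whose zero scheme has finite length $k\ge d/2$, then its type is
$(k,d-k)$.
\end{itemize}
For instance, $\ce$ has type $(6,-2)$ on every $Z_t$ by Lemma 1.4.

Let $f\in H^0(I_X(4,2))$ be the equation of $Q$. Since
$H^1(\co_P(2,-2))=0$, there is a section $\sigma$ of $\ce(2,-2)$ with
$s\wedge\sigma=f$.

\stm{Proposition 3.1.}{The zero scheme $Y$ of $\sigma$ is a local
complete intersection of multiplicity $2$ with support $Z$. Moreover
$h^0(\ce(2,-2))=1$, and $h^0(\ce(a,-2))=0$ for $a<2$.}

\pf A divisor contained in $Y$ would have to be $Q$. This is impossible,
as $h^0(\ce(-2,-4))=0$ by (\ref{s}). So $Y$ is a local complete
intersection of class
$$c_2(\ce(2,-2))=4h_1h_3+2h_3^2=2[Z].$$
For the first assertion it is thus enough to show that $Z$ occurs in $Y$
with multiplicity at least 2.

In a local frame $f=s_1\sigma_2-s_2\sigma_1$, and $f\in I_Z^2$ by Section
1\,(5). Near a point of $X$ the functions $s_1,s_2$ are part of a system
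of coordinates. Differentiating $f$ with respect to them gives
$\sigma_1,\sigma_2\in I_X+I_Z$. Hence $\sigma|Z_t$ is a section of
$\co(4)\oplus\co(-4)$ which vanishes on a scheme of length 6. It follows
that $\sigma|Z=0$. Near a point of $Z\setminus X$ take a frame with
$s=(1,0)$. There $I_Y=(\sigma_1,f)$ with $f\in I_Z^2$, so $Y$ is not
reduced at the generic point of $Z$, as required.

The Koszul sequence of $\sigma$ is
\begin{equation}\label{sigma}
0\ra\co_P\stackrel{\sigma}{\longrightarrow}\ce(2,-2)\ra I_Y(6,0)\ra0 .
\end{equation}
As $Y$ maps onto $\Pe_1$, no sheaf $I_Y(a,0)$ has a nonzero section. This
gives the second assertion. \fin

\noindent
{\bf Remark 3.2.} Since $Y$ has no embedded components, $I_Z/I_Y$ is the
annihilator of $I_Z$ in $\co_Y$. By duality it equals
$\omega_Z\otimes\omega_Y^{-1}$, where $\omega_Y=\co_Y(4,-4)$. This is the
line bundle of bidegree $(-2,2)$ on $|M|\times|N\otimes M^{-1}|$, as in
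[L2], Proposition 5.3(a).

\section{Restriction to horizontal spaces and lines}

\stm{Proposition 4.1.}{Every $\ce_t$ is strictly semistable, and $Q_t$ is
the only quadric containing $X_t$.}

\pf The section $\sigma_t$ vanishes on the curve $Y_t$, so there is an
exact sequence
$$0\ra\co_{\Pe_3}\ra\ce_t(-2)\ra I_{Y_t}\ra0 .$$
Thus $\ce_t(-2)$ has $c_1=0$ and $h^0=1$, while $h^0(\ce_t(-3))=0$. This
is the first assertion. The Koszul sequence of $s_t$ gives
$h^0(I_{X_t}(2))=h^0(\ce_t(-2))=1$. \fin

\stm{Proposition 4.2.}{On the line $Z_t$ the type of $\ce$ is $(6,-2)$.
On any other line $\ell\subset\{t\}\times\Pe_3$ it is $(2+k,2-k)$, where
$k$ is the length of $\ell\cap Y$. In particular the type is $(2,2)$ if
and only if the line misses $Z$.}

\pf Apply $(*)$ to $s|Z_t$ and to $\sigma|\ell$. \fin

\noindent
{\bf Remark 4.3.} A plane not containing $Z_t$ cuts $Y_t$ in a scheme of
length $c_2(\ce_t(-2))=2$ supported at one point. Among the lines of the
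plane through that point, exactly one has $k=2$ and the others have
$k=1$. So a general horizontal jumping line has type $(3,1)$. The type
$(4,0)$, stated in [L2], Proposition 6.2(b) for all lines transversal to
$Z$, occurs only for those which are tangent to $Y$.

\section{Vertical lines and stability}

For $D\in\Pe_3$ put $\ell_D=\Pe_1\times\{D\}$.

\stm{Proposition 5.1.}{The type of $\ce|\ell_D$ is $(1,1)$ if and only if
$D$ lies on none of the planes $H_i$. For $D\in H_i\setminus S$ it is
$(2,0)$.}

\pf Let $J$ be the set of $D$ for which the type is not $(1,1)$. By
$(*)$, a point $D\in S$ lies in $J$ if and only if
$\ell_D\cap X=\vp_3^{-1}(D)$ has length at least 2. So $S\not\subset J$
by Lemma 1.4(ii). The set $J$ is defined by $h^0(\ce(-2,0)|\ell_D)>0$,
and $\chi(\ce(-2,0)|\ell_D)=0$. By cohomology and base change it is
locally the zero set of the determinant of a square matrix. Hence $J$ is
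closed and all its components are surfaces. By Lemma 2.2(ii) it contains
$\vp_3(\Delta)$.

The equation of the octic $S$ defines a map $\co_P(2,-4)\ra I_X(2,4)$,
which is an isomorphism over $\Pe_3\setminus S$. The pullback of the
extension (\ref{s}) under this map has a class
$$A\in H^1(\co_P(-2,4))=H^1(\co_{\Pe_1}(-2))\otimes H^0(\co_{\Pe_3}(4)),$$
which we regard as a quartic form. For $D\notin S$ the value $A(D)$ is
the class of the extension $0\ra\co\ra\ce|\ell_D\ra\co(2)\ra0$. So the
type is $(2,0)$ if $A(D)=0$, and $(1,1)$ otherwise. Thus $J$ and
$\{A=0\}$ agree outside $S$, and in particular $A\ne0$. Neither of them
has a component contained in $S$, so $J=\{A=0\}$.

It follows that the section $\vp_3^*A$ of $L^4$ vanishes on
$\Delta\in|L^4|$, which is reduced by Lemma 2.2(iii). If $y_i$ is an
equation of $H_i$, then $A-c\,y_1y_2y_3y_4$ therefore vanishes on $S$ for
some constant $c$. Since $S$ is an octic, $A=c\,y_1y_2y_3y_4$. \fin

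The proof also shows that the fibres of $\vp_3$ of length $\ge2$ are
exactly those over the curves $S\cap H_i$. So the $H_i$ are the
coordinate planes of [L2], Proposition 6.3.

\stm{Proposition 5.2.}{$\ce$ is stable with respect to every ample line
bundle on $P$.}

\pf A nonzero map $\co_P(a,b)\ra\ce$ remains nonzero on a general line of
either kind. So $a\le1$ by Proposition 5.1 and $b\le2$ by Proposition
4.2. Proposition 3.1 excludes $(a,b)=(1,2)$. Hence
$$\tfrac12c_1(\ce)-(ah_1+bh_3)=(1-a)h_1+(2-b)h_3$$
is effective and nonzero. It has positive degree for every polarization.
\fin

\noindent
{\bf Remark 5.3.} Proposition 3.1 of [L2] is the case of $\co_P(1,1)$.
Remark 3.3 there restricts stability with respect to $\co_P(m,n)$ to
$n<18m$. This is the bound which a subsheaf $\co_P(2,-4)$ of $\ce$ would
impose. However, the map $\co_P(2,-4)\ra I_X(2,4)$ does not lift to
$\ce$: the obstruction is the nonzero quartic $A$.

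\stm{Proposition 5.4.}{The action of $G$ on $P$ lifts in a unique way to
an action on $\ce$ which fixes $s$.}

\pf Let $g\in G$. By uniqueness in the Serre construction there is an
isomorphism $g^*\ce\ra\ce$ taking $g^*s$ to $s$. There is only one,
because the endomorphisms of a stable bundle are scalars. These
isomorphisms are therefore compatible with composition. \fin

The Heisenberg group of [L2] is a central extension of $G$, so it acts on
$\ce$ as well. Together with Lemma 2.1 this proves (b), and the proof of
the Theorem is complete.

\section{Problems}

The questions at the end of [L2] are not settled here. Section 1 suggests
a more specific form for two of them.

\bigskip\noindent
(1) {\bf Moduli:} In Proposition 1.3 the pencil $|M|$ may be chosen
freely, apart from four values. How does $\ce$ vary with it?

\bigskip\noindent
(2) {\bf Degenerations:} The proof of Proposition 1.2 applies to any
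anticanonical divisor of $T$. Which singular divisors are embedded in
$P$, and which bundles do they define?

\vspace{1.5cm}
\noindent{\bf Literature:}
\begin{itemize}
\item[{[A]}] {\bf E. Arrondo:} {\it A home--made Hartshorne--Serre
correspondence}; Rev. Mat. Complut. 20 (2007), 423--443
\item[{[BLS]}] {\bf Ch. Birkenhake, H. Lange, D. van Straten:} {\it
Abelian surfaces of type $(1,4)$}; Math. Ann. 285 (1989), 625--646
\item[{[CAV]}] {\bf H. Lange, Ch. Birkenhake:} {\it Complex Abelian
Varieties}; Grundlehren 302, Springer 1992
\item[{[H]}] {\bf R. Hartshorne:} {\it Stable vector bundles of rank $2$
on $\Pe^3$}; Math. Ann. 238 (1978), 229--280
\item[{[HR]}] {\bf K. Hulek, K. Ranestad:} {\it Abelian surfaces with two
plane cubic curve fibrations and Calabi--Yau threefolds};
arXiv:math/9810120
\item[{[Hu]}] {\bf K. Hulek:} {\it Abelian surfaces in products of
projective spaces}; Lecture Notes in Math. 1417, Springer 1990, 129--137
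\item[{[L1]}] {\bf H. Lange:} {\it Abelian surfaces in
$\Pe_1\times\Pe_3$}; Arch. Math. 63 (1994), 80--84
\item[{[L2]}] {\bf H. Lange:} {\it A vector bundle of rank $2$ on
$\Pe_1\times\Pe_3$}; arXiv:alg-geom/9506021
\item[{[S]}] {\bf G. K. Sankaran:} {\it Abelian surfaces in toric
$4$--folds}; arXiv:math/9804107
\end{itemize}
\end{document}
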